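\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{note}{Note}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{\mathrm{G}_2}
\def\w{\wedge}
\def\p{\partial}
\def\eps{\varepsilon}
\def\fa{\mathfrak{a}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\let\phi=\varphi

\begin{document}

\title{Deformations of Coassociative 4-folds with Boundary on a Levi-flat Scaffold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a 7-manifold with a closed 3-form $\phi$ defining a $\G$-structure. A 4-dimensional submanifold of $M$ is \emph{coassociative} if $\phi$ vanishes on it. These submanifolds were introduced by Harvey and Lawson \cite{HL}, and they are calibrated when $\phi$ is also coclosed. McLean \cite{McLean} proved that a closed coassociative 4-fold $N$ has unobstructed deformations, which form a smooth manifold of dimension $b^2_+(N)$.

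When $N$ has boundary, one asks for a submanifold, or \emph{scaffold}, to which $\p N$ can be confined so that McLean's theorem survives. Butscher \cite{Butscher} found scaffolds for minimal Lagrangians, and Gayet and Witt \cite{GW} showed that coassociatives serve as scaffolds for associative 3-folds. The coassociative case was taken up by Kovalev and Lotay \cite{KL}. They require $\p N$ to be special Lagrangian in a symplectic hypersurface, study a second order problem, and bound the dimension of the moduli space by $b^1(\p N)$. Their work gives no formula for the dimension, and their hypersurface need not remain a scaffold when $\phi$ varies. They also considered 5-dimensional scaffolds, and reported that the resulting problem is not elliptic and is obstructed in general. Ohst \cite{Ohst} studied a second order problem for Cayley submanifolds and noted a similar lack of ellipticity at first order.

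We show that there is nevertheless a natural class of 5-dimensional scaffolds for which the whole of McLean's theory holds. They are the \emph{one-parameter families of coassociative 4-folds}. More precisely, a \emph{Levi-flat scaffold} for $N$ is a 5-dimensional submanifold $W\supset\p N$ with a closed nowhere vanishing 1-form $\kappa$, such that the leaves of $\kappa$ are coassociative and $\lambda=\kappa|_{\p N}$ is nowhere zero. The only condition that we put on a deformation of $N$ is that its boundary lies in $W$.

\begin{thm}\label{thm1}
Let $N$ be a compact coassociative 4-fold in $(M,\phi)$ with boundary on a Levi-flat scaffold $W$. The coassociative local deformations of $N$ with boundary in $W$ are unobstructed. They form a smooth Hilbert manifold whose dimension depends only on the oriented manifold $N$ and on $\lambda$.
\begin{itemize}
\item[\rm(a)] If the leaves of $\lambda$ are spheres, the dimension is $b^2_+(N)$.
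\item[\rm(b)] More generally, suppose that each component of $\p N$ is either fibred by spherical leaves, or is a 3-torus on which $\lambda$ is constant and has dense leaves. Then the dimension is
$$b^2_+(N)+\dim\big\{c\in\mathrm{im}\big(H^2(N)\to H^2(\p N)\big):[\lambda]\cup c=0\big\}.$$
\item[\rm(c)] Suppose that $\lambda=dt$ for a fibration $t:\p N\to S^1$ with fibres $\Sigma_t$, and that $b^1(\Sigma_t)>0$. Then the dimension is infinite. However, for any monodromy-invariant Lagrangian subspace $\Lambda\subset H^1(\Sigma_t)$, the deformations whose boundary flux lies in $\Lambda$ form a smooth finite-dimensional manifold.
\end{itemize}
In the finite-dimensional cases all the deformations are smooth up to the boundary.
\end{thm}

Here $b^2_+(N)$ is the positive index of the intersection form on $H^2(N,\p N)$. The boundary flux is defined in \S\ref{tubular}. Our second result says that $N$ persists when the $\G$-structure is varied, and that in a natural situation the scaffold does too.

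\begin{thm}\label{thm2}
Let $N$ and $W$ be as in Theorem \ref{thm1}, and let $\phi'=\phi+d\beta$ with $\beta$ sufficiently small in $C^\infty$.
\begin{itemize}
\item[\rm(a)] If $\beta$ vanishes on the leaves of $W$ near $\p N$, then the $\phi'$-coassociative 4-folds near $N$ with boundary in $W$ form a non-empty smooth manifold, of the same dimension as for $\phi$.
\item[\rm(b)] Suppose instead that the leaves of $W$ are closed 4-manifolds $X_t$, the fibres of a map $W\to S^1$. Suppose that each $\Sigma_t=X_t\cap\p N$ is connected, and that some closed self-dual form on $X_t$ has non-zero integral over $\Sigma_t$. Then for every small $\beta$ there is a loop $W'$ of $\phi'$-coassociatives near $W$ for which the conclusion of {\rm(a)} holds.
\end{itemize}
\end{thm}

Every 5-dimensional submanifold of $M$ carries a canonical field of coassociative 4-planes (see \S\ref{s2}). The next theorem shows that some integrability of this field cannot be avoided.

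\begin{thm}\label{thm3}
Let $W\supset\p N$ be any 5-dimensional submanifold whose field of coassociative planes is transverse to $\p N$ in $W$. If the induced plane field on $\p N$ is not integrable, then the linearized deformation operator \eqref{linear} is not Fredholm.
\end{thm}

Finally, these boundary conditions occur in compact manifolds with full holonomy.

\begin{thm}\label{thm4}
Let $M_T$ be a twisted connected sum with holonomy $\G$ and neck length $T$. Suppose that the K3 fibration of one of its two asymptotically cylindrical pieces has a non-degenerate critical point. For all large $T$, $M_T$ contains a coassociative $S^1\times D^3$ with boundary on an embedded loop of coassociative K3 surfaces, and it is rigid among such submanifolds.
\end{thm}

Our boundary value problem is indeed not elliptic, since the Lopatinski condition fails at the covectors $\pm\lambda$. It is instead a \emph{Lagrangian} boundary condition. When $\lambda$ defines a fibration, its linearization is closely related to the abelian case of the Lagrangian boundary conditions for instantons of Wehrheim \cite{Wehrheim} and Salamon and Wehrheim \cite{SW}. We do not use their estimates. We obtain an exact $L^2$ identity from Stokes' theorem, and upgrade it to all Sobolev spaces by means of the diffeomorphisms preserving $\lambda$. The use of symmetries for this purpose is familiar from the Bergman projection \cite{Barrett}. For the non-linear problem, the main point is that a leafwise Lagrangian neighbourhood theorem makes the boundary condition exactly linear, so that no derivatives are lost.

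The results are local, and say nothing about compactness of the moduli space. They apply only when $\p N$ carries a closed nowhere vanishing 1-form. We leave open the case of scaffolds foliated by coassociatives without a closed defining form.

We recall the necessary $\G$ geometry in \S\ref{s2}. In \S\ref{s3} we solve the linear problem and prove Theorem \ref{thm3}. We prove Theorems \ref{thm1} and \ref{thm2} in \S\ref{s4}, and give examples, including Theorem \ref{thm4}, in \S\ref{examples}.

\begin{note}
Submanifolds are embedded, cohomology has real coefficients, and the restriction of a form to a submanifold means its pull-back. We write $L^2_k$ for the Sobolev space with $k$ derivatives in $L^2$, and $\|\cdot\|_k$ for its norm. Local deformations are taken in $L^2_k$ for a fixed $k\ge4$.
\end{note}

\section{Coassociative 4-folds and Levi-flat Scaffolds}\label{s2}

A 3-form $\phi$ on $M$ defines a $\G$-structure if at each point it is linearly equivalent to
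$$\phi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$
This is an open condition, and such a form determines a metric. We always assume $d\phi=0$. A coassociative 4-fold $N$ has a canonical orientation, and
\begin{equation}\label{jmap}
\jmath:TM|_N\to\Lambda^2_+T^*N,\qquad \jmath(v)=(v\lrcorner\phi)|_N
\end{equation}
is surjective with kernel $TN$. If $N$ is closed, then $d$ maps the self-dual 2-forms of class $L^2_k$ onto the exact 3-forms of class $L^2_{k-1}$, with kernel of dimension $b^2_+(N)$. These are the ingredients of McLean's theorem \cite[\S4]{McLean}.

The group $\G$ acts transitively on the 5-planes in $\R^7$, and $\phi_0$ restricts to $-dx_3\w(dx_{47}+dx_{56})$ on $\{x_1=x_2=0\}$. Hence on any 5-dimensional submanifold $W$ we can write locally
\begin{equation}\label{kappa}
\phi|_W=\kappa\w\sigma,
\end{equation}
where $\kappa$ is a nowhere vanishing 1-form and $\sigma$ is non-degenerate on $\ker\kappa$. The hyperplane $\ker\kappa$ is the unique coassociative plane in $TW$. It plays the role of the complex tangent space to a real hypersurface.

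\begin{dfn}\label{scaffold}
Let $N$ be a compact coassociative 4-fold with boundary $Y$. A 5-dimensional submanifold $W\supset Y$ is a \emph{Levi-flat scaffold} for $N$ if its field of coassociative planes is the kernel of a closed 1-form $\kappa$, and $\lambda=\kappa|_Y$ is nowhere zero.
\end{dfn}

For such a scaffold, $\sigma$ is a symplectic form on each leaf of $\kappa$. Since $\phi|_Y=0$, the leaves of $\lambda$ are Lagrangian surfaces in the leaves of $\kappa$. For example, the preimage of an embedded closed curve under a smooth coassociative fibration is a Levi-flat scaffold for any $N$ whose boundary lies in it transversely to the fibres.

\section{The Infinitesimal Deformation Problem}\label{s3}

In this section $N$ is a compact coassociative 4-fold with boundary $Y$. Until \S\ref{nonint} we assume that $Y$ lies on a Levi-flat scaffold $W$.

\subsection{Boundary conditions}\label{bc}

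Restriction to $Y$ identifies $\Lambda^2_+T^*N|_Y$ with $\Lambda^2T^*Y$. By \eqref{kappa}, and because $\ker\lambda$ is Lagrangian in $\ker\kappa$, the map $\jmath$ sends $TW|_Y$ onto the rank 2 bundle
$$\cP=\lambda\w T^*Y\subset\Lambda^2T^*Y.$$
An infinitesimal deformation is therefore a closed self-dual form $\alpha$ with $\lambda\w\alpha|_Y=0$. To treat the flux condition at the same time, we let $\fa\subset\Omega^1(Y)$ be one of the following spaces.
\begin{itemize}
\item[(i)] $\fa=\{u\lambda+df:u,f\in C^\infty(Y)\}$.
\item[(ii)] Suppose that $\lambda=dt$ for a fibration $t:Y\to S^1$, whose fibres $\Sigma_t$ may be disconnected, and that $\Lambda_t\subset H^1(\Sigma_t)$ is a parallel family of Lagrangian subspaces. Then $\fa$ consists of the 1-forms whose restriction to each $\Sigma_t$ is closed, with class in $\Lambda_t$.
\end{itemize}
Let $\cL$ be the space of square-integrable 2-forms $\beta$ on $Y$ with $\int_Ya\w\beta=0$ for all $a\in\fa$. In case (i) these are the closed sections of $\cP$. In case (ii) they are the closed forms $dt\w b$ with $[b|_{\Sigma_t}]\in\Lambda_t$. Put
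\begin{align*}
\cA^k&=\{\alpha\in L^2_k\Omega^2_+(N):\alpha|_Y\in\cL\},\\
\cC^{k-1}&=\{d\beta:\beta\in L^2_k\Omega^2(N),\ \beta|_Y\in\cL\}.
\end{align*}
The linearized deformation operator is
\begin{equation}\label{linear}
d:\cA^k\to\cC^{k-1},
\end{equation}
and we denote its kernel by $\cK^k$.

We use one fact from Hodge theory on manifolds with boundary \cite[Chapter 3]{Schwarz}. A closed 3-form $\gamma\in L^2_{k-1}$ with $\gamma|_Y=0$ equals $d\beta$, for some $\beta\in L^2_k$ with $\beta|_Y=0$, if and only if $\int_N\gamma\w h=0$ for all closed 1-forms $h$. Call the space of these forms $\cC_0^{k-1}$. It is closed in $L^2_{k-1}$ and has finite codimension among the closed forms vanishing on $Y$. It follows that $\cC^{k-1}\supset\cC^{k-1}_0$ is closed too.

\begin{lemma}\label{isotropic}
For all $a,a'\in\fa$ we have $\int_Ya\w da'=0$.
\end{lemma}
\begin{proof}
In case (i), exact terms contribute nothing and $u\lambda\w d(u'\lambda)=0$. In case (ii), let $c(t)$ and $c'(t)$ be the classes of $a$ and $a'$ on $\Sigma_t$. In a local trivialization, $a'=a'_t+u'dt$ and $da'=dt\w(\p_ta'_t-d_\Sigma u')$. Integrating over the fibres gives $\pm\int_{S^1}\langle c,\p_tc'\rangle\,dt$, where $\langle\cdot,\cdot\rangle$ is the intersection form. This vanishes, as $c$ and $\p_tc'$ both lie in $\Lambda_t$.
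\end{proof}

Call a vector field $v$ on $N$ \emph{admissible} if it is tangent to $Y$ and $\lambda(v)$ is constant on $Y$. Its flow preserves $\lambda$, and hence $\fa$ and $\cL$. As $\lambda$ is closed and nowhere zero, admissible fields exist in abundance: finitely many of them span $TN$ away from $Y$, and span the tangent spaces to the level sets of $r=\mathrm{dist}(\cdot,Y)$ near $Y$.

\subsection{Solution of the linear problem}

On $L^2\Omega^2(N)$ we have the inner product $\langle\cdot,\cdot\rangle$ and the form $Q(\beta,\beta')=\int_N\beta\w\beta'$. Let $E$ be the $L^2$-closure of
$$\{da:a\in\Omega^1(N),\ a|_Y\in\fa\},$$
and let $P$ be the orthogonal projection onto $E$. Stokes' theorem and Lemma \ref{isotropic} give two facts. First, $Q$ vanishes on $E$, that is,
\begin{equation}\label{energy}
\|e^+\|_0^2=\|e^-\|_0^2=\tfrac12\|e\|_0^2\qquad\text{for all }e\in E.
\end{equation}
Second, for $\beta\in L^2_1$,
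\begin{equation}\label{weak}
Q(\beta,E)=0\quad\Longleftrightarrow\quad d\beta=0\ \text{ and }\ \beta|_Y\in\cL.
\end{equation}

\begin{prop}\label{regular}
For every $k\ge0$, the projection $P$ is a bounded operator on $L^2_k\Omega^2(N)$.
\end{prop}
\begin{proof}
The subspace $E$ does not depend on the metric. For any continuous metric $g$, write the $L^2$ inner product of $g$ as $\langle A_g\cdot,\cdot\rangle$. The $g$-orthogonal projection onto $E$ is $P_g=(PA_g|_E)^{-1}PA_g$. As a bounded operator on $L^2$, it depends smoothly on $g\in C^0$.

Let $\eta\in L^2_k$ and $e=P\eta$. Take admissible fields $v_1,\dots,v_j$ with $j\le k$. For $h\in\R^j$, let $\Phi_h$ be the composition of their flows for times $h_1,\dots,h_j$. Since $\Phi_h^*E=E$, we have
$$\Phi_h^*e=P_{\Phi_h^*g}(\Phi_h^*\eta),$$
where $g$ is now the induced metric on $N$. The right-hand side is a $C^k$ function of $h$ with values in $L^2$. Differentiating at $h=0$ shows that the iterated Lie derivative of $e$ along $v_1,\dots,v_j$ is in $L^2$. Thus $e$ is in $L^2_k$ away from $Y$, and near $Y$ its tangential derivatives of order at most $k$ are in $L^2$.

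In the interior of $N$ we have $de=0$ and $d^*e=d^*\eta$, because $E$ contains the differentials of all compactly supported 1-forms. Near $Y$, write $e=e_1+dr\w e_2$. The first equation gives $\p_re_1$, and the second gives $\p_re_2$, in terms of $e$, its first tangential derivatives, and $d^*\eta$. Induction on the number of normal derivatives shows that $e\in L^2_k$. Boundedness follows from the closed graph theorem.
\end{proof}

Let $\cZ$ be the space of smooth closed 2-forms $\beta$ on $N$ with $\beta|_Y\in\cL$. Let $b^+(N,\fa)$ be the supremum of the dimensions of subspaces of $\cZ$ on which $Q$ is positive definite. This number does not involve the metric.

\begin{thm}\label{linthm}
The operator \eqref{linear} is surjective. Smooth forms are dense in its kernel $\cK^k$, and $\dim\cK^k=b^+(N,\fa)$.
\end{thm}
\begin{proof}
For an anti-self-dual form $\eta$ put
$$R\eta=\eta+(1+*)P\eta.$$
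Then $(R\eta)^-=\eta$, and for $e\in E$,
$$Q(R\eta,e)=-\langle\eta,e\rangle+Q(P\eta,e)+\langle P\eta,e\rangle=0.$$
If $\eta\in L^2_k$, then by Proposition \ref{regular} and \eqref{weak}, $R\eta$ is a closed form in $L^2_k$ whose restriction to $Y$ lies in $\cL$. Given $\beta\in L^2_k$ with $\beta|_Y\in\cL$, the form $\alpha=\beta-R(\beta^-)$ is therefore in $\cA^k$, and $d\alpha=d\beta$. This proves surjectivity.

In the same way, $\alpha\mapsto\alpha-(1+*)P\alpha$ is a bounded projection of $L^2_k\Omega^2_+(N)$ onto $\cK^k$. It preserves smoothness, so the space $\cK^\infty$ of smooth elements is dense in $\cK^k$.

We have $\cZ=\cK^\infty\oplus R\,\Omega^2_-(N)$. The sum is $Q$-orthogonal, because $\cK^\infty$ is orthogonal to $E$ for both $Q$ and $\langle\cdot,\cdot\rangle$. The form $Q$ is positive definite on $\cK^\infty$. By \eqref{energy},
$$\|P\eta\|_0^2=\langle\eta,(P\eta)^-\rangle\le\tfrac1{\sqrt2}\|\eta\|_0\|P\eta\|_0,$$
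and so $Q(R\eta,R\eta)=2\|P\eta\|_0^2-\|\eta\|_0^2\le0$. Hence $\dim\cK^\infty=b^+(N,\fa)$.
\end{proof}

\subsection{The dimension}

Let $U\subset H^2(Y)$ be the space of classes which extend to $N$ and have a smooth representative in $\cL$. Equivalently, $U$ is the image of $\cZ$ in $H^2(Y)$.

\begin{lemma}\label{index}
Suppose that $\int_Ya\w da'=0$ for all $a,a'\in\Omega^1(Y)$ with $da,da'\in\cL$. Then $b^+(N,\fa)=b^2_+(N)+\dim U$.
\end{lemma}
\begin{proof}
Let $\cZ_0\subset\cZ$ consist of the forms which are exact on $Y$, and let $D\subset\cZ_0$ consist of those which are exact on $N$. By Stokes' theorem and the hypothesis, $Q(D,\cZ_0)=0$. The quotient $\cZ_0/D$ is the image of $H^2(N,Y)$ in $H^2(N)$. On it $Q$ is the non-degenerate intersection form, with positive index $b^2_+(N)$.

Next, $\cZ/\cZ_0\cong U$. If $\beta\in\cZ\setminus\cZ_0$, there is a closed 1-form $a$ on $Y$ with $\int_Ya\w\beta\ne0$. Any extension of $a$ to $N$ has $da\in D$ and $Q(da,\beta)\ne0$. Modulo its radical, $\cZ$ is therefore the orthogonal sum of $\cZ_0/D$ and $\dim U$ hyperbolic planes.
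\end{proof}

\begin{prop}\label{dimension}
The number $b^+(N,\fa)$ takes the values listed in Theorem \ref{thm1}.
\end{prop}
\begin{proof}
For (a) and (b), take $\fa$ as in (i). We check the hypothesis of Lemma \ref{index} on each component of $Y$.

On a component fibred by spheres, $\lambda\w da=0$ means that $a$ is closed, hence exact, on each fibre. So $a=df+u\lambda$, and Lemma \ref{isotropic} applies. Here $H^2$ is detected by a fibre, so a class has a representative in $\cL$ if and only if it is zero, if and only if its product with $[\lambda]$ is zero.

On a torus component, $m\w\lambda\ne0$ for every non-zero frequency $m$. If $\lambda\w da=0$, the Fourier coefficient $a_m$ thus lies in the span of $m$ and $\lambda$. Hence $\int a\w da'$ is a sum of terms $a_{-m}\w im\w a'_m$, all of which vanish. Using constant representatives, we see that a class $c$ has a representative in $\cL$ if and only if $[\lambda]\cup c=0$. Parts (a) and (b) now follow from Lemma \ref{index}.

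For (c), trivialize the fibration over an interval. Choose closed 1-forms $x,y$ on the fibre with $\int x\w y=1$, and functions $f,g$ supported in the interval. Any extension of $a=f(t)x+g(t)y$ to $N$ has $\lambda\w da|_Y=0$ and
$$Q(da,da)=\pm\int(f\dot g-g\dot f)\,dt.$$
This can be made positive. Using disjoint intervals, we find $b^+(N,\fa)=\infty$ in case (i).

In case (ii), suppose that $da\in\cZ$. Then $a$ is closed on the fibres, and its class $c(t)$ satisfies $\p_tc\in\Lambda_t$. So $c$ defines a parallel section of $H^1(\Sigma_t)/\Lambda_t$, which vanishes exactly when $a|_Y\in\fa$. Therefore $\cZ\cap E$ has finite codimension in $\cZ$. It lies in the radical of $Q$ by \eqref{weak}, so $b^+(N,\fa)$ is finite.
\end{proof}

\subsection{Non-integrable scaffolds}\label{nonint}

Now let $W$ be as in Theorem \ref{thm3}. The form $\lambda=\kappa|_Y$ is defined locally and up to scale. The bundle $\cP$ is defined as before, $\cL$ is the space of its closed sections, and \eqref{linear} still makes sense.

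\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $\lambda\w d\lambda\ne0$ at $y\in Y$. Rescale $\lambda$ so that its Reeb vector at $y$ is a unit vector orthogonal to $\ker\lambda$. By Darboux's theorem there are coordinates $(z,w=x_1+ix_2)$ centred at $y$, with $dr,dz,dx_1,dx_2$ orthonormal at $y$, such that
$$\lambda=dz+\tfrac c2(x_1dx_2-x_2dx_1),\qquad c>0.$$
We work with complex-valued forms, and set
$$\zeta=z+ir+\tfrac{ic}4|w|^2,\qquad\theta=d\zeta-\tfrac{ic}2\bar w\,dw,\qquad\Xi=d\zeta\w dw=\theta\w dw.$$
Then $\theta|_Y=\lambda$. At $y$, the form $\Xi=(dz+i\,dr)\w dw$ is either self-dual or anti-self-dual.

Let $\chi$ be a cut-off function with small support, equal to 1 near $y$. Put
$$u_n=\chi\exp(in\zeta-n\zeta^2),\qquad m_n=\|u_n\|_0.$$
The function $u_n$ is concentrated where $|z|,|w|\lesssim n^{-1/2}$ and $r\lesssim n^{-1}$. Terms containing $d\chi$ are exponentially small in every norm, and we call such terms negligible. Up to a negligible term, $du_n=n(i-2\zeta)u_n\,d\zeta$. If $f$ is smooth and vanishes to order $j$ at $y$, then
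\begin{equation}\label{beam}
\|fu_n\|_k=O(n^{k-j/2}m_n),\qquad\|fu_n\|_{-k}=O(n^{-k-j/2}m_n).
\end{equation}
Here $\|\cdot\|_{-k}$ is the norm dual to $\|\cdot\|_k$, and the second estimate follows by integrating by parts in $z$.

\emph{Case 1: $\Xi$ is self-dual at $y$.} On $Y$, the form $\lambda\w d(u_ndw)$ is negligible. Since $\lambda\w d\lambda\ne0$, there is a negligible function $v_n$ such that $\beta_n=d(u_ndw+v_n\lambda)$ restricts to an element of $\cL$. Up to a negligible term, $\beta_n=n(i-2\zeta)u_n\Xi$. Hence $\|\beta_n\|_k$ is comparable to $n^{k+1}m_n$, while $\|\beta_n^-\|_k=O(n^{k+1/2}m_n)$.

Let $\alpha_n$ be the self-dual form which agrees with $\beta_n$ on the level sets of $r$. Then $\alpha_n\in\cA^k$, and $\alpha_n-\beta_n$ is a pointwise linear function of $\beta_n^-$. Therefore
$$\|d\alpha_n\|_{k-1}+\|\alpha_n\|_0=o(\|\alpha_n\|_k),$$
which is impossible for a Fredholm operator.

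\emph{Case 2: $\Xi$ is anti-self-dual at $y$.} Put $a_n=u_n\theta$, so that $a_n|_Y=u_n\lambda$. Up to a negligible term,
$$da_n=-\tfrac{ic}2n(i-2\zeta)\bar wu_n\Xi+u_nd\theta.$$
If $\beta|_Y\in\cL$, then $\int_Nd\beta\w a_n=-\int_N\beta\w da_n$. By \eqref{beam},
\begin{equation}\label{pairing}
\int_Nd\beta\w a_n=O(n^{1/2-k}m_n\|\beta\|_k),\qquad\int_Nd\alpha\w a_n=O(n^{-k}m_n\|\alpha\|_k)
\end{equation}
for all such $\beta$ and all $\alpha\in\cA^k$. The second estimate is better because $\alpha$ pairs only with $(da_n)^+$.

Choose a non-zero function $\rho\ge0$ supported in $(1,2)$, and let
$$\beta_n=n^{-k-1/2}m_n^{-1}\rho(nr)\,\overline{da_n}.$$
These forms vanish near $Y$ and converge weakly to zero in $L^2_k$. Since $da_n$ is anti-self-dual to leading order, there is $\delta>0$ such that, for large $n$,
$$\Big|\int_Nd\beta_n\w a_n\Big|\ge\delta\,n^{1/2-k}m_n.$$
Suppose that \eqref{linear} is Fredholm, and let $d\beta^1,\dots,d\beta^l$ span a complement to its image. Then $d\beta_n=d\alpha_n+\sum_i\eps_{n,i}\,d\beta^i$, with $\alpha_n$ bounded in $\cA^k$ and $\eps_{n,i}\to0$. By \eqref{pairing} the integral above is $o(n^{1/2-k}m_n)$, a contradiction.
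\end{proof}

\section{Coassociative Local Deformations}\label{s4}

We return to a Levi-flat scaffold $W$, and write $V=\Lambda^2_+T^*N$. Thus $\cP$ is a subbundle of $V|_Y$.

\subsection{Adapted tubular neighbourhoods}\label{tubular}

The total space of $\cP\subset\Lambda^2T^*Y$ carries a tautological 2-form $\tau$, with $\beta^*\tau=\beta$ for every section $\beta$. We also write $\lambda$ for the pull-back of $\lambda$ to $\cP$. In coordinates $(t,q_1,q_2)$ on $Y$ with $\lambda=dt$, we have $\tau=dt\w(p_1dq_1+p_2dq_2)$. The next lemma is a leafwise form of Weinstein's neighbourhood theorem \cite{Weinstein}.

\begin{lemma}\label{weinstein}
There is a diffeomorphism $\vartheta$ from a neighbourhood of the zero section in $\cP$ to a neighbourhood of $Y$ in $W$, equal to the identity on $Y$, with $\vartheta^*\kappa=\lambda$ and $\vartheta^*\phi=d\tau$.
\end{lemma}
\begin{proof}
Along $Y$, choose a Lagrangian complement to $\ker\lambda$ in $\ker\kappa$. The map $v\mapsto(v\lrcorner\phi)|_Y$ identifies it with $\cP$. The exponential maps of the leaves give a local diffeomorphism $\vartheta_0$ sending the fibres of $\cP$ into leaves. The closed form $\vartheta_0^*\kappa$ vanishes on the fibres and restricts to $\lambda$ on $Y$, so it equals $\lambda$.

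Thus $d\tau=\lambda\w\sigma_0$ and $\vartheta_0^*\phi=\lambda\w\sigma_1$, where $\sigma_0$ and $\sigma_1$ are symplectic on the leaves of $\lambda$. By construction they agree on the leaves at points of $Y$. The radial vector field of $\cP$ is tangent to the leaves, so the radial homotopy formula gives
$$\vartheta_0^*\phi-d\tau=d(\lambda\w\mu),$$
with $\mu$ vanishing to second order along $Y$. Put $\sigma_s=(1-s)\sigma_0+s\sigma_1$, and let $v_s$ be the vector field tangent to the leaves with $v_s\lrcorner\sigma_s=\mu$ on them. Then $v_s\lrcorner(\lambda\w\sigma_s)=-\lambda\w\mu$. The flow $f_s$ of $v_s$ therefore fixes $Y$, preserves $\lambda$, and satisfies $f_s^*(\lambda\w\sigma_s)=d\tau$. Take $\vartheta=\vartheta_0\circ f_1$.
\end{proof}

\begin{prop}\label{nbhd}
There is an embedding $\Theta$ into $M$ of a neighbourhood of the zero section in $V$, equal to the identity on $N$ and to $\vartheta$ on $\cP$, whose fibre derivative along $N$ is a right inverse of $\jmath$. Moreover $\Theta^*\phi=dB_0$ for a 2-form $B_0$ with $B_0|_\cP=\tau$.
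\end{prop}
\begin{proof}
For $p\in\cP$, regarded as a vertical vector at the zero section, we have $(p\lrcorner d\tau)|_Y=p$. So the fibre derivative of $\vartheta$ is a right inverse of $\jmath$ on $\cP$. Extend it to a right inverse $\iota:V\to TM|_N$ of \eqref{jmap}.

Write $\vartheta(p)=\exp(\iota p+q(p))$, where $q:\cP\to TM|_Y$ preserves fibres and vanishes to second order along $Y$. Extend $q$ to $V$ with the same properties, using a projection onto $\cP$ and a cut-off in a collar. Then $\Theta(v)=\exp(\iota v+q(v))$ is an embedding near the zero section. As $\phi|_N=0$, the radial homotopy formula gives a primitive $B_0$ of $\Theta^*\phi$. On $\cP$ it is the radial primitive of $d\tau$, which is $\tau$.
\end{proof}

The submanifolds which are $C^1$-close to $N$ and have boundary in $W$ are exactly the graphs $N_\alpha=\Theta(\alpha(N))$, where $\alpha$ is a $C^1$-small section of $V$ such that $\alpha|_Y$ is a section of $\cP$. For these,
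\begin{equation}\label{exact}
(\alpha^*\Theta^*\phi)|_Y=d(\alpha|_Y).
\end{equation}
So if $N_\alpha$ is coassociative, then $\alpha|_Y$ is closed.

If also $\lambda=dt$ for a fibration, write $\alpha|_Y=dt\w b$. In the leaf of $W$ containing $\Sigma_t$, the boundary of $N_\alpha$ is the Lagrangian graph of the closed 1-form $b|_{\Sigma_t}$. The \emph{boundary flux} of $N_\alpha$ is the family of classes $[b|_{\Sigma_t}]\in H^1(\Sigma_t)$. Up to sign, it is the usual flux of a small Lagrangian isotopy. In both cases (i) and (ii) of \S\ref{bc}, the deformations that we seek are thus the coassociative $N_\alpha$ with $\alpha$ in the \emph{linear} space $\cA^k$.

\subsection{The deformation map}

Let $B$ be any smooth 2-form near the zero section of $V$ with $B|_\cP=\tau$. For small $\alpha\in\cA^k$ define
$$F_B(\alpha)=\alpha^*dB.$$
Then $N_\alpha$ is coassociative if and only if $F_{B_0}(\alpha)=0$.

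\begin{lemma}\label{target}
$F_B$ is a smooth map from a neighbourhood of zero in $\cA^k$ to $\cC^{k-1}$. The derivative of $F_{B_0}$ at zero is \eqref{linear}.
\end{lemma}
\begin{proof}
The form $F_B(\alpha)$ is a polynomial in $\nabla\alpha$ whose coefficients are smooth functions of $\alpha$. As $k\ge4$, this defines a smooth map into $L^2_{k-1}$. We have
$$F_B(\alpha)-d\alpha=d(\alpha^*B-\alpha),$$
and $\alpha^*B-\alpha$ vanishes on $Y$ because $B|_\cP=\tau$. Hence $F_B(\alpha)-d\alpha$ is closed, vanishes on $Y$, and by Stokes' theorem pairs to zero with every closed 1-form. It is in $L^2_{k-1}$, so it lies in $\cC_0^{k-1}$. This shows that $F_B(\alpha)\in\cC^{k-1}$. Finally, by Cartan's formula the derivative of $F_{B_0}$ at zero sends $\alpha$ to $d\big((\iota\alpha\lrcorner\phi)|_N\big)=d\alpha$.
\end{proof}

\begin{thm}\label{nonlinear}
If $B$ is sufficiently close to $B_0$ in $C^\infty$, then near $\alpha=0$ the set $F_B^{-1}(0)$ is a smooth submanifold of $\cA^k$, diffeomorphic to a neighbourhood of zero in $\cK^k$. For $B=B_0$ its tangent space at zero is $\cK^k$. If $\cK^k$ is finite-dimensional, then all these solutions are smooth.
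\end{thm}
\begin{proof}
Let $\Pi:\cA^k\to\cK^k$ be the $L^2$-orthogonal projection, which is bounded by the proof of Theorem \ref{linthm}. By that theorem and Lemma \ref{target}, the derivative at zero of
$$(F_{B_0},\Pi):\cA^k\to\cC^{k-1}\oplus\cK^k$$
is an isomorphism. The Inverse Function Theorem, with $B$ as a parameter, gives all but the last assertion.

Suppose that $\cK^k$ is finite-dimensional, so that it consists of smooth forms. Let $\alpha$ be a solution, so small that $(F_B,\Pi)$ has invertible derivative at $\alpha$. Take any number of admissible fields $v_1,\dots,v_j$. By a partition of unity, lift each to a linear vector field on $V$ which over $Y$ is the natural lift to $\Lambda^2T^*Y$. Let $\Phi_h$ and $\tilde\Phi_h$ be the compositions of the flows on $N$ and on $V$, and put
$$T_h\alpha=\tilde\Phi_h^{-1}\circ\alpha\circ\Phi_h,\qquad B_h=\tilde\Phi_h^*B.$$
Then $T_h$ preserves $\cA^k$, and $B_h|_\cP=\tau$. The section $\alpha'=T_h\alpha$ solves
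\begin{equation}\label{family}
F_{B_h}(\alpha')=0,\qquad\Pi T_h^{-1}\alpha'=\Pi\alpha.
\end{equation}
The operator $\Pi T_h^{-1}$ is given by pairing with finitely many smooth forms that depend smoothly on $h$. So \eqref{family} depends smoothly on $(h,\alpha')$. The map $h\mapsto T_h\alpha$ is continuous into $\cA^k$, and by the Implicit Function Theorem it is smooth near $h=0$. Hence all derivatives of $\alpha$ along admissible fields lie in $L^2_k$. In particular $\alpha$ is smooth in the interior.

Near $Y$, consider the three components of the equation $F_B(\alpha)=0$ which contain $dr$. For the linear equation $d\alpha=0$ they can be solved for $\p_r\alpha$, since a self-dual form is determined by its restriction to the level sets of $r$. The same is then true of $F_B(\alpha)=0$, as $\alpha$ is $C^1$-small and $B$ is close to $B_0$. Thus $\p_r\alpha$ is a smooth function of position, $\alpha$ and the first tangential derivatives of $\alpha$. It follows that if all tangential derivatives of $\alpha$ lie in $L^2_l$ for some $l\ge k$, then they all lie in $L^2_{l+1}$. By induction $\alpha$ is smooth up to $Y$.
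\end{proof}

Theorem \ref{thm1} follows from Theorem \ref{nonlinear} with $B=B_0$, together with Theorem \ref{linthm} and Proposition \ref{dimension}.

\subsection{Varying the {\boldmath$\mathrm{G}_2$}-structure}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Near $Y$ we can write $\beta|_W=\kappa\w\mu$ with $\mu$ small. Put $\phi_s=\phi+s\,d\beta$. Then $\phi_s|_W=\kappa\w\sigma_s$ near $Y$, where $\sigma_s$ is non-degenerate on the leaves. Let $v_s$ be the vector field tangent to the leaves with $v_s\lrcorner\sigma_s=\mu$ on them. Cut it off away from $Y$, and extend it to a small vector field on $M$ tangent to $W$. Its flow $f_s$ preserves $W$, and
$$f_1^*\phi'=\phi+d\beta',\qquad\beta'=\int_0^1f_s^*(\beta+v_s\lrcorner\phi_s)\,ds.$$
The form $\beta'$ is small and vanishes on $W$ near $Y$. So $B=B_0+\Theta^*\beta'$ restricts to $\tau$ on $\cP$. The required submanifolds are the $f_1(N_\alpha)$ with $F_B(\alpha)=0$, and Theorem \ref{nonlinear} applies.

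(b) Let $v$ be a small vector field on $M$ which along $W$ is normal to the fibres $X_t$, and put $f_s=\exp(sv)$. Then $f_1^*\phi'=\phi+d\beta_v$, where
$$\beta_v=f_1^*\beta+\int_0^1f_s^*(\p_sf_s\lrcorner\phi)\,ds.$$
The restriction of $\beta_v$ to $X_t$ depends only on $v|_{X_t}$. For each $t$ consider the equations
\begin{equation}\label{loop}
d\beta_v|_{X_t}=0,\qquad\int_{\Sigma_t}\beta_v=0.
\end{equation}
At $\beta=0$ and $v=0$ their linearization is $\alpha\mapsto(d\alpha,\int_{\Sigma_t}\alpha)$, acting on self-dual forms on $X_t$. By \S\ref{s2} and the hypothesis, it maps onto the product of the exact 3-forms with $\R$. Its kernels form a vector bundle over $S^1$. The Implicit Function Theorem gives a unique small solution of \eqref{loop} which is $L^2$-orthogonal to the kernel. By elliptic regularity and uniqueness it is smooth, depends smoothly on $t$, and tends to zero in $C^\infty$ with $\beta$.

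Extend these solutions to a small vector field $v$ on $M$. Then $W'=f_1(W)$ is a loop of $\phi'$-coassociatives. A tubular neighbourhood of $\Sigma_t$ in $X_t$ retracts onto the connected surface $\Sigma_t$, so $\beta_v$ is exact there by \eqref{loop}. Choose small primitives depending smoothly on $t$, and extend them to a small 1-form $c$ on $M$. Then $\beta_v-dc$ satisfies the hypothesis of (a), which we apply to $f_1^*\phi'$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{ex}[Flat scaffolds with dense leaves]
Let $M=\R^3\times T^3\times\R$ with the form $\phi_0$, and $N=\{0\}\times T^3\times[0,1]$. For planes $P_0,P_1\subset\R^3$, let $W$ be the union of the $P_i\times T^3\times\{i\}$. This is a Levi-flat scaffold, and for generic planes both components of $\p N$ have dense leaves. Here $b^2_+(N)=0$, and Theorem \ref{thm1}(b) gives the dimension $\dim(P_0\cap P_1)$. The deformations are thus just the translations along $P_0\cap P_1$. No Diophantine condition is needed.
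\end{ex}

\begin{ex}[Product $\G$-manifolds]\label{product}
Let $(Z,\omega)$ be a K\"ahler 3-fold with a nowhere vanishing holomorphic 3-form $\Omega$. Give $S^1\times Z$ the closed $\G$-structure $\phi=d\theta\w\omega+\Re\Omega$. If $D\subset Z$ is a smooth complex surface, then $S^1\times D$ is a loop of coassociatives, with $\kappa=d\theta$. Let $L\subset Z$ be a compact 3-fold with $\omega|_L=0$, $\Re\Omega|_L=0$ and $\p L\subset D$. Then $S^1\times D$ is a Levi-flat scaffold for the coassociative $N=S^1\times L$.

Take $\Lambda$ to be the image of $H^1(L)$ in $H^1(\p L)$. The hypothesis of Lemma \ref{index} holds, because the monodromy is trivial: in the notation of Lemma \ref{isotropic}, $c$ is constant modulo $\Lambda$ and $\p_tc'\in\Lambda$ has integral zero. We have $U=[d\theta]\cup\Lambda$ and $b^2_+(N)=b^1(L)-\dim\Lambda$. So the moduli space in Theorem \ref{thm1}(c) has dimension $b^1(L)$. This agrees with Butscher's count \cite{Butscher}. It is the product situation which led Kovalev and Lotay to consider 5-dimensional scaffolds, in the case where $D$ is complex.
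\end{ex}

To prove Theorem \ref{thm4} we first construct small thimbles.

\begin{prop}\label{thimble}
Let $Z$ be as in Example \ref{product}, and let $\pi:Z\to\C$ be holomorphic with a non-degenerate critical point $p$. Every neighbourhood of $p$ contains a smooth 3-ball $L$ with $\omega|_L=0$ and $\Re\Omega|_L=0$, whose boundary is a vanishing sphere in a fibre of $\pi$ other than the one through $p$. The residue $\Omega/d\pi$ has non-zero integral over $\p L$.
\end{prop}
\begin{proof}
By the holomorphic Morse lemma and Takagi's factorization, there are coordinates centred at $p$ in which $\pi-\pi(p)$ is a constant multiple of $\sum z_j^2$ and $\omega$ is diagonal at $p$. After multiplying the coordinates by a phase, $\Omega=ic\,dz_1\w dz_2\w dz_3$ at $p$, with $c$ real. Let $\omega_0$ and $\Omega_0$ be the corresponding constant forms. Both $\omega_0$ and $\Re\Omega_0$ vanish on the unit ball $L_0\subset\R^3$, whose boundary lies in the quadric $D_0=\{\sum z_j^2=1\}$.

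Pull back $\eps^{-2}\omega$ and $\eps^{-3}\Omega$ by $z\mapsto\eps e^{i\psi}z$. On the ball of radius 2, the resulting forms depend smoothly on $(\eps,\psi)$, and at $\eps=0$ they are $\omega_0$ and $e^{3i\psi}\Omega_0$. By the Implicit Function Theorem we can choose $\psi=\psi(\eps)\to0$ so that these forms, denoted $\omega_\eps$ and $\Omega_\eps$, satisfy $\int_{L_0}\Re\Omega_\eps=0$.

Write $\omega_\eps-\omega_0=d\xi$ and $\Re(\Omega_\eps-\Omega_0)=d\gamma$, with $\xi,\gamma\to0$ in $C^\infty$. Holomorphic 3-forms vanish on $D_0$, so $\gamma|_{D_0}$ is closed. Its integral over $\p L_0$ is zero by the choice of $\psi$. After subtracting a small exact form, we may assume that $\gamma$ vanishes on $D_0$ near $\p L_0$.

Now apply Theorem \ref{thm2}(a) to $N=S^1\times L_0$ and $W=S^1\times D_0$, with $\beta=-d\theta\w\xi+\gamma$. Since $b^2_+(S^1\times D^3)=0$, there is a unique nearby submanifold with boundary in $W$ which is coassociative for $d\theta\w\omega_\eps+\Re\Omega_\eps$, and it is smooth. By uniqueness it is invariant under rotation of $S^1$. So it equals $S^1\times L_\eps$, where $\omega_\eps$ and $\Re\Omega_\eps$ vanish on $L_\eps$. Let $L$ be the image of $L_\eps$ in $Z$. The last assertion holds for small $\eps$, because the residue of $\Omega_0$ restricts to a non-zero multiple of the area form on $\p L_0$.
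\end{proof}

We use the following properties of twisted connected sums; see \cite[Theorem 5.34]{Kovalev}, and also \cite{CHNP,SEW}. Each of the two pieces is $S^1\times Z$, where $Z$ is an asymptotically cylindrical Calabi--Yau 3-fold with a proper holomorphic map $\pi:Z\to\C$ whose general fibre is a K3 surface. Any compact domain in $S^1\times Z$ embeds in $M_T$ for large $T$. On it, the torsion-free form $\phi_T$ of $M_T$ differs from the product form $\phi$ by an exact form which tends to zero in a H\"older norm as $T\to\infty$. The hypothesis of Theorem \ref{thm4} holds, for instance, when $\pi$ comes from a Lefschetz pencil of quartics in $\C\mathbb P^3$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Proposition \ref{thimble} gives a ball $L\subset Z$ with boundary in a fibre $D$ of $\pi$. As the critical values of $\pi$ are isolated, we may assume that $D$ is a smooth K3 surface. Put $N=S^1\times L$ and $W=S^1\times D$. The real and imaginary parts of $\Omega/d\pi$ are closed self-dual forms on $D$, and one of them has non-zero integral over $\p L$. So $N$ and $W$ satisfy the hypotheses of Theorem \ref{thm2}(b).

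Fix a compact domain containing $N\cup W$ in its interior. The metrics of $\phi_T$ are Ricci-flat and the forms $\phi_T$ are parallel. By elliptic regularity in harmonic coordinates \cite{DK}, after pulling back by diffeomorphisms which converge to the identity, $\phi_T\to\phi$ smoothly on this domain. The difference is still exact, and by Hodge theory it has a primitive which tends to zero in $C^\infty$. For large $T$, Theorem \ref{thm2}(b) gives a loop of coassociative K3 surfaces in $M_T$ and a coassociative $S^1\times D^3$ with boundary on it. By Theorem \ref{thm1}(a) it is smooth, and its moduli space has dimension $b^2_+(S^1\times D^3)=0$.
\end{proof}

\end{document}
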